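# How much logic makes the continuum hypothesis definite?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rathjen proved that Feferman's semi-intuitionistic set theory T = SCS + "ℝ is a set" does not prove CH ∨ ¬CH. We prove this for extensions of T that have the full strength of ZFC with large cardinals, and we determine exactly which logical principles can be added. Over T, a propositional logic yields CH ∨ ¬CH if and only if it contains the weak law of excluded middle. Over the strong extensions, any set of schemas of pure predicate logic that yields CH ∨ ¬CH yields every instance of excluded middle. The proofs use a three-node Kripke model in place of realizability.

## 1. Introduction

### 1.1 Previous results

Feferman's theory SCS [2] is based on intuitionistic logic. Its axioms are Extensionality, Pair, Union, Infinity, Δ₀-Separation, Δ₀-Collection, Set Induction, and the following schemas. Here δ is Δ₀ and φ, ψ are arbitrary.

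- (Δ₀-LEM) δ ∨ ¬δ.
- (MP) ¬¬∃x δ → ∃x δ.
- (BOS) ∀x∈a (φ ∨ ¬φ) → ∀x∈a φ ∨ ∃x∈a ¬φ.
- (AC) ∀x∈a ∃y ψ(x,y) → ∃f [f is a function with domain a ∧ ∀x∈a ψ(x,f(x))].

The theory T adds that ℝ = P(ω) is a set. It contains classical second-order arithmetic and is weaker in proof-theoretic strength than Zermelo set theory [10, §2]. We use constants ω and ℝ with their defining axioms, which are Π₁, and we allow these constants in Δ₀ formulas. This is a definitional extension. As in [10], CH is the sentence

∀x⊆ℝ [x ≠ ∅ → ∃f (f: ω ↠ x) ∨ ∃f (f: x ↠ ℝ)].

A sentence φ is *definite* in a theory that proves φ ∨ ¬φ.

Rathjen [10] proved Feferman's conjecture that CH is not definite in T, using realizability over models L[A]. In [11] he proved Feferman's second conjecture, which relates excluded middle in such theories to Δ₁ definability. He deduced that many other statements are indefinite in various semi-intuitionistic set theories. These are the strongest previous results on the question known to me. De Jongh theorems for constructive set theories [5, 9] produce some unprovable instance of an underivable logical schema, but do not address a prescribed sentence such as CH.

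We ask how far the axioms and the logic of T can be strengthened before CH becomes definite.

### 1.2 Stronger axioms and stronger logic

Throughout, S is a classical theory in the language of set theory that contains ZFC. Consider the schemas

- (MP\*) ∀x(φ ∨ ¬φ) ∧ ¬¬∃x φ → ∃x φ,
- (DNS) ∀x ¬¬φ → ¬¬∀x φ,

for arbitrary φ, and put

$$T_S = T+\mathrm{MP}^*+\mathrm{DNS}+\{\neg\neg\varphi:\varphi\in S\}.$$

Let $T_S^+$ be $T_S$ together with three further principles.

- (Exp) For every set a, the functions ω → a form a set.
- (RDC) If φ(a) and ∀x[φ(x) → ∃y(φ(y) ∧ ψ(x,y))], then there is a function f on ω with f(0) = a and ∀n∈ω [φ(f(n)) ∧ ψ(f(n),f(n+1))].
- (Omn) The schema BOS, with the set a replaced by the proper class of all ω-sequences of ordinals.

Both theories are equiconsistent with S and prove all its Π₂ theorems (Lemma 4). Omn treats the ordinals as a definite totality. With BOS it gives excluded middle for all statements about L(ℝ), since a quantifier over L(ℝ) is an ordinal quantifier followed by a bounded one.

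A *logical schema* is a sentence A of pure predicate logic. It has relation letters of any arities, but no identity or function symbols. An *instance* of A is obtained by substituting set-theoretic formulas, possibly with parameters, for the letters and taking the universal closure. For a set J of schemas, U + J is the theory U with all their instances.

A *fork* is a Kripke model consisting of a root below two incomparable leaves, one of which has the same domain as the root. Let Ref(A) be the sentence of second-order arithmetic saying that some fork with domains contained in ω does not force A at its root.

A definable forcing *preserves* S if S proves, for each of its axioms, that the axiom is forced. Let ℂ = Add(ω₁,1) be the poset of countable partial functions ω₁ → 2. By the Lévy–Solovay argument [8], both ℂ and Add(ω,ω₂) preserve ZFC with the usual large cardinal axioms, such as the existence of measurable, Woodin or supercompact cardinals.

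### 1.3 New results

**Theorem 1.** *Suppose ℂ preserves S. Let $T_S\subseteq U\subseteq T_S^+$, and let J be any set of logical schemas. The following are equivalent.*

*(a) U + J ⊢ CH ∨ ¬CH.*

*(b) S ⊢ CH ∨ Ref(A₁) ∨ … ∨ Ref(Aₖ) for some k ≥ 0 and A₁, …, Aₖ ∈ J.*

*(c) U + J ⊢ CH ∨ ∀x̄(φ ∨ ¬φ) for every formula φ(x̄).*

*If Add(ω,ω₂) also preserves S, they are equivalent to:*

*(d) U + J proves every instance of excluded middle, and hence all of S.*

For J = ∅, the theorem says that **CH is definite in $T_S^+$ only if S proves CH**. The case S = ZFC already strengthens Rathjen's theorem. Part (d) says that, over these theories, no logic makes CH definite without making everything definite.

The next two theorems apply to T itself.

**Theorem 2.** *Suppose ℂ preserves S and S ⊬ CH. Let $T\subseteq U\subseteq T_S^+$, and let J be a set of propositional schemas. Then U + J ⊢ CH ∨ ¬CH if and only if intuitionistic propositional logic with the schemas J proves ¬p ∨ ¬¬p.*

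**Theorem 3.** *Let J be any set of logical schemas such that T + J ⊢ CH ∨ ¬CH. Then T + Con(ZFC) + J proves excluded middle for all Σ₁ formulas. With MP\* it proves excluded middle for all formulas.*

Section 6 extends the result to other sentences, including Suslin's hypothesis and Martin's axiom. It also treats global choice and theories S that are not preserved by forcing.

**Sources of the methods.** Kripke models whose nodes carry classical models of set theory were studied by Iemhoff [4] and by Iemhoff and Passmann [5]. Two devices come from Smoryński's work on arithmetic [12]: making the upper nodes definable in the root, and repeating the root as a leaf to obtain Markov's principle. Lemma 7 is a first-order counterpart of Jankov's characterization of weak excluded middle [6].

## 2. Preliminaries

A formula φ is *stable* in a theory that proves ¬¬φ → φ.

**Lemma 4.**

*(i) All Π₂ formulas, and CH, are stable in T. Sentences of second-order arithmetic are definite in T.*

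*(ii) If $T_S\subseteq U\subseteq T_S^+$, then S ⊢ φ if and only if U ⊢ ¬¬φ. In particular U proves every stable theorem of S.*

*Proof.* (i) Σ₁ formulas are stable by MP. If φ is stable, so are ψ → φ and ∀x φ. The conclusion of the implication in CH is equivalent to a Σ₁ formula. Finally, in second-order arithmetic all quantifiers are bounded by ω or ℝ.

(ii) With DNS, induction on φ shows that ¬¬φ is equivalent to the Gödel–Gentzen negative translation of φ. So any theory containing DNS proves the double negation of each of its classical consequences. Conversely, every axiom of $T_S^+$ is a theorem of S. ∎

### Fans

We need a slight generalization of forks. A *fan* is a Kripke model with a root r below pairwise incomparable leaves $N_i$ ($i\in I$, where $0\in I$), such that $N_0$ has the same domain D as the root. A fork is a fan with I = {0,1}.

At a leaf, forcing is classical truth. For a formula F with parameters in D, write □F if every leaf satisfies F. At the root, ∧, ∨ and ∃ are evaluated directly, ⊥ is never forced, and

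- r ⊩ F → G if and only if □(F → G) and (r ⊩ F implies r ⊩ G);
- r ⊩ ∀x F if and only if □∀x F and r ⊩ F(d) for all d ∈ D.

Consequently

$$r\Vdash F\ \Rightarrow\ \Box F,\qquad r\Vdash\neg F\iff\Box\neg F,\qquad r\Vdash\neg\neg F\iff\Box F. \tag{1}$$

A fork can be presented as one classical structure. Its domain is that of $N_1$, and it has a predicate for D and three copies of each relation letter. By the clauses above, "this is a fork whose root does not force A" is then expressed by a first-order sentence $\theta_A$. The completeness theorem gives

$$\mathrm{Ref}(A)\leftrightarrow\mathrm{Con}(\theta_A), \tag{2}$$

provably in second-order arithmetic. In particular, Ref(A) has the same truth value in a model of ZFC and in its generic extensions.

## 3. The models

Let M be a model of ZFC, possibly ill-founded. A family $(N_i)_{i\in I}$ of structures with $N_0=M$ is *good* if the following hold.

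- (G1) M is a substructure of every $N_i$, so the constants ω and ℝ keep their values. No element of M acquires new members in $N_i$.
- (G2) For each formula φ, the relation "every $N_i$ satisfies φ(ā)" on tuples ā from M is definable in M.

It is *very good* if in addition:

- (G3) If $N_i$ regards f as an ω-sequence of ordinals, or as a function from ω into a set belonging to M, then f ∈ M.

Make a good family into a fan by placing M at the root. Equality is identity at every node.

**Lemma 5.** *For a good family, every axiom of $T_S$ that is true in all leaves is forced at the root. For a very good family, the same holds for $T_S^+$.*

*Proof.* We start with four observations.

(A) *For each φ, the relation r ⊩ φ(ā) is definable in M.* This follows by induction from the forcing clauses and (G2).

(B) *For a ∈ M, we have r ⊩ ∀x∈a φ(x) if and only if r ⊩ φ(b) for every member b of a.* For the nontrivial direction, (1) gives □φ(b) for each such b. Since a has no new members in any leaf, □∀x∈a φ(x) holds. The clauses for → and ∀ now apply. The corresponding statement for ∃x∈a is immediate.

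(C) *A Δ₀ formula with parameters in M is forced at r if and only if it is true in M, and it has the same truth value in all leaves.* This follows by induction from (B) and (G1). Hence a Σ₁ formula true in M is forced at r.

(D) *A Π₂ sentence true in all leaves is forced at r.* The leaf M supplies the witnesses, and (C) applies.

Observation (D) covers Extensionality, Pair, Union, Δ₀-Separation, Δ₀-LEM and the defining axioms of ω and ℝ. The axioms ¬¬φ are covered by (1). For Exp, the set of functions ω → a computed in M is correct in every leaf by (G3), so it is a witness at r.

Each remaining axiom is the universal closure of an implication and is true at the leaves. So it suffices to fix parameters in M, assume that r forces the premise, and show that r forces the conclusion.

*Δ₀-Collection and MP.* The premise is true in M by (1). So the conclusion is true in M, and it is Σ₁.

*Set Induction for θ.* The class X = {a : r ⊩ θ(a)} is definable in M by (A). By the premise and (B), X contains every set all of whose members lie in X. Hence X = M. Every leaf satisfies the premise, and therefore ∀x θ. Thus r ⊩ ∀x θ.

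*AC.* For each b ∈ a there is y ∈ M with r ⊩ ψ(b,y). By (A), Collection and Choice in M give a function f ∈ M on a such that r ⊩ ψ(b,f(b)) for all b ∈ a. By (B) and (C), f witnesses the conclusion.

*RDC.* ZFC proves RDC. Apply it in M to the definable relations r ⊩ φ(x) and r ⊩ ψ(x,y), and use (B) and (C).

*BOS.* Either r ⊩ ¬φ(b) for some b ∈ a, or r ⊩ φ(b) for all b ∈ a. Apply (B).

*Omn.* By (C) and (G3), the class of ω-sequences of ordinals has the same members at every node. So (B) holds for this class, and the argument for BOS applies.

*DNS.* Every leaf satisfies ∀x ¬¬φ, hence ∀x φ. Apply (1).

*MP\*.* Since r ⊩ ¬¬∃x φ, the leaf M satisfies φ(b) for some b ∈ M. Thus r does not force ¬φ(b). As r ⊩ φ(b) ∨ ¬φ(b), we get r ⊩ φ(b). ∎

We use the following standard facts [7, Ch. VII]. The forcing ℂ adds no ordinals and no ω-sequences of ground-model sets. It forces ◇, and hence CH. It is weakly homogeneous, so its trivial condition decides every statement about ground-model sets.

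Over an arbitrary countable model M, the extension M[G] is formed as the usual quotient of the names. It end-extends M, and it satisfies the ZFC schemas in the language with a predicate for M.

**Proposition 6.** *Suppose ℂ preserves S. Let M be a countable model of S, and let N = M[G] be a ℂ-generic extension. The fork with root M and leaves M and N forces $T_S^+$. It also forces all instances of every logical schema A such that M ⊨ ¬Ref(A).*

*Proof.* Both leaves satisfy S, and hence all axioms of $T_S^+$. Conditions (G1) and (G3) hold by the facts just listed. By homogeneity,

$$\Box\varphi(a_1,\dots,a_n)\iff M\models\big[\varphi(a_1,\dots,a_n)\ \wedge\ 1\Vdash_{\mathbb C}\varphi(\check a_1,\dots,\check a_n)\big].$$

So (G2) holds, and Lemma 5 gives the first assertion.

Suppose that an instance ∀z̄ A\*(z̄) of A is not forced at r. Write Q\* for the formula substituted for the letter Q. There are two cases.

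- Some leaf falsifies A\*(z̄) for a tuple z̄ in that leaf. The formulas Q\*, with these parameters, define a classical structure falsifying A. Three copies of it form a fork refuting A.
- For some z̄ in M, the root does not force A\*(z̄). At each node, interpret Q by the tuples for which Q\* is forced there. This gives a fork refuting A.

In either case the refuting fork is definable with parameters in (N, ∈, M). In the second case this uses (A). So (N, ∈, M) defines a class model of the single sentence $\theta_A$. By reflection, N satisfies that $\theta_A$ has a set model. By (2), Ref(A) holds in N and therefore in M. ∎

If M ⊨ ¬CH, the two leaves disagree about CH. By (1), the root then forces neither CH nor ¬CH. This already proves the strengthened form of Rathjen's theorem.

## 4. A schema that fails on a fork gives excluded middle

We now show that Proposition 6 covers all the logic that can be added.

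**Lemma 7.** *Let A be a logical schema, let P(w) be any formula, possibly with parameters, and let σ be ∃w P(w). Then T + A proves*

$$\mathrm{Ref}(A)\ \wedge\ \forall w\,(P(w)\vee\neg P(w))\ \wedge\ (\neg\neg\sigma\to\sigma)\ \longrightarrow\ \sigma\vee\neg\sigma .$$

*Proof.* Argue in T + A under the three hypotheses. Write ε for σ ∨ ¬σ.

Fix a fork refuting A. Its root and leaf 0 have domain $D_0$, and leaf 1 has domain $D_1$, where $D_0\subseteq D_1\subseteq\omega$. Fix $d_*\in D_0$. For each subformula F of A, let $F_r$, $F_0$, $F_1$ express that F is forced at the respective node. These formulas are Δ₀ in the data of the fork, so excluded middle holds for them.

We build an instance of A that describes leaf 0 if ¬σ holds and leaf 1 if σ holds. Define an operation π from the universe to $D_1$ by

$$\pi(x)=\begin{cases}d&\text{if }x=\langle w,d\rangle,\ d\in D_1,\text{ and }(d\in D_0\text{ or }P(w)),\\ d_*&\text{otherwise.}\end{cases}$$

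The case distinction is decidable, so π is total. It has the following properties.

- Every element of $D_0$ is a value of π.
- If σ holds, every element of $D_1$ is a value of π.
- For every x, either $\pi(x)\in D_0$ or σ holds.

For each relation letter Q substitute the formula

$$Q^*(\bar x):\equiv\ Q_r(\pi\bar x)\ \vee\ (\neg\sigma\wedge Q_0(\pi\bar x))\ \vee\ (\sigma\wedge Q_1(\pi\bar x)).$$

Let $F^*$ be the result of this substitution in F. Below, $F^*$ is evaluated at $\bar x$, and $F_r,F_0,F_1$ are evaluated at $\pi\bar x$.

If ¬σ holds, then π maps onto $D_0$, and $Q^*\leftrightarrow Q_0$ because $Q_r$ implies $Q_0$. If σ holds, then π maps onto $D_1$, and similarly $Q^*\leftrightarrow Q_1$. Since A contains no identity symbol, induction on F gives

$$\neg\sigma\to(F^*\leftrightarrow F_0),\qquad \sigma\to(F^*\leftrightarrow F_1). \tag{3}$$

It follows that

$$\varepsilon\wedge F_0\wedge F_1\to F^*, \tag{4}$$

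$$F^*\to\varepsilon\vee(F_0\wedge F_1). \tag{5}$$

To see (5), assume $F^*$. If $F_1$ fails, (3) gives ¬σ. If $F_0$ fails, (3) gives ¬¬σ, and hence σ.

**Claim.** *If all entries of $\pi\bar x$ lie in $D_0$, then*

$$\text{(i) } F_r\to F^*,\qquad\qquad\text{(ii) } F^*\to F_r\vee\varepsilon .$$

We prove both statements by induction on the subformula F. The cases of atoms, ⊥, ∧ and ∨ are immediate.

*Case F = G → H.* Here $F_r$ is $(G_r\to H_r)\wedge F_0\wedge F_1$.

For (i), assume $F_r$ and $G^*$. By (ii) for G, either $G_r$ or ε holds. In the first case $H_r$ holds, so $H^*$ holds by (i) for H. In the second case (4) gives $F^*$, and again $H^*$ follows.

For (ii), assume $F^*$. By (5) we may assume $F_0\wedge F_1$. If $G_r\to H_r$ holds, we have $F_r$. Otherwise $G_r\wedge\neg H_r$ holds. Then $G^*$ holds by (i), so $H^*$ holds, and (ii) for H gives ε.

*Case F = ∃y G.* Here $F_r$ is $\exists d\in D_0\,G_r(d)$.

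For (i), take such a d and a y with π(y) = d, and apply (i) for G.

For (ii), take y with $G^*(y)$. If $\pi(y)\in D_0$, apply (ii) for G. Otherwise σ holds, and hence ε.

*Case F = ∀y G.* Here $F_r$ is $(\forall d\in D_0\,G_r(d))\wedge F_0\wedge F_1$.

For (i), assume $F_r$ and let y be given. If $\pi(y)\in D_0$, then $G^*(y)$ holds by (i) for G. Otherwise σ holds, so (4) gives $F^*$ and hence $G^*(y)$.

For (ii), assume $F^*$. By (5) we may assume $F_0\wedge F_1$. Then either $F_r$ holds, or $\neg G_r(d)$ holds for some $d\in D_0$. In the latter case take y with π(y) = d. Since $G^*(y)$ holds, (ii) for G gives ε.

This proves the Claim. Now $A^*$ holds because it is an instance of A, and $A_r$ is false by the choice of the fork. Part (ii) gives ε. ∎

**Corollary 8.** *T + A + Ref(A) proves excluded middle for all Σ₁ formulas. With MP\* it proves excluded middle for all formulas.*

*Proof.* The first assertion follows from Lemma 7, Δ₀-LEM and MP.

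For the second, use induction on formulas. Atoms are decidable, and the connectives preserve decidability. Suppose φ is decidable for all values of its variables. By MP\*, both ∃x φ and ∃x ¬φ are stable, so both are decidable by Lemma 7. Finally, ∀x φ is equivalent to ¬∃x ¬φ. ∎

## 5. Proofs of the main theorems

**Lemma 9.** *Suppose ℂ preserves S, and let χ be a sentence provable in ZFC + ◇. If $T_S^++J\vdash\neg\chi\vee\neg\neg\chi$, then S ⊢ χ ∨ ρ for some finite, possibly empty, disjunction ρ of sentences Ref(A) with A ∈ J.*

*Proof.* Otherwise S + ¬χ + {¬Ref(A) : A ∈ J} has a countable model M. The fork of Proposition 6 forces $T_S^++J$. Its leaf M satisfies ¬χ, and its leaf M[G] satisfies χ. By (1), the root forces neither ¬χ nor ¬¬χ. This contradicts the soundness of Kripke semantics. ∎

**Proof of Theorem 1.** Lemma 9 gives (a) ⇒ (b). Taking φ = CH gives (c) ⇒ (a), and (d) ⇒ (a) is trivial.

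Assume (b), and write ρ for Ref(A₁) ∨ … ∨ Ref(Aₖ). By Lemma 4, U proves ρ ∨ ¬ρ and ¬¬(CH ∨ ρ). Argue in U + J. If ρ holds, Corollary 8 gives ∀x̄(φ ∨ ¬φ). If ¬ρ holds, we obtain ¬¬CH, and hence CH by stability. This proves (c).

Now assume also that Add(ω,ω₂) preserves S. Then S proves that this poset forces CH ∨ ρ. It forces ¬CH, so it forces ρ. Since forcing does not change the truth value of ρ, we get S ⊢ ρ. By Lemma 4, U ⊢ ρ. Corollary 8 gives full excluded middle in U + J, and the axioms ¬¬φ then give S. This proves (d). ∎

**Proof of Theorem 2.** If J yields ¬p ∨ ¬¬p, then U + J proves ¬CH ∨ ¬¬CH. Since CH is stable, it is definite.

Conversely, suppose U + J ⊢ CH ∨ ¬CH. If every A ∈ J were valid on all forks, a finite computation would show ZFC ⊢ ¬Ref(A) for each of them. Lemma 9 would then give S ⊢ CH, contrary to hypothesis. So some A ∈ J fails on a fork.

Repeat the proof of Lemma 7 for this fork with σ = ¬¬p, which is stable. There are no quantifiers, so π is not needed, and each of $F_r,F_0,F_1$ is a truth constant. The argument therefore takes place in intuitionistic propositional logic. It derives ¬¬p ∨ ¬¬¬p, and hence ¬p ∨ ¬¬p, from a substitution instance of A. ∎

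**Proof of Theorem 3.** Since $T\subseteq T_{\mathrm{ZFC}}$, the proof of Theorem 1 gives A₁, …, Aₖ ∈ J such that

$$\mathrm{ZFC}\vdash\mathrm{Con}(\theta_{A_1})\vee\dots\vee\mathrm{Con}(\theta_{A_k}).$$

This disjunction is equivalent to a Π⁰₁ sentence. By provable Σ⁰₁-completeness, Peano arithmetic derives it from Con(ZFC). Since T contains classical second-order arithmetic, (2) shows that T + Con(ZFC) proves Ref(A₁) ∨ … ∨ Ref(Aₖ). Apply Corollary 8. ∎

## 6. Extensions and limits

### 6.1 Other sentences

**Theorem 10.** *Suppose S proves, for each of its axioms, that every poset of size less than $\beth_\omega$ forces it. Let χ be a consequence of ZFC + ◇ such that, provably in ZFC, some such poset forces ¬χ. Let $T_S\subseteq U\subseteq T_S^+$. If U + J ⊢ ¬χ ∨ ¬¬χ, then U + J proves every instance of excluded middle.*

*Proof.* Lemma 9 gives S ⊢ χ ∨ ρ. Forcing ¬χ shows, as in Theorem 1, that S ⊢ ρ. Apply Lemma 4 and Corollary 8. ∎

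Forcing MA(ℵ₁) shows that this applies to ◇, to the existence of a Suslin tree, and to $2^{\aleph_0}<2^{\aleph_1}$. Adding ℵ₂ Cohen reals shows that it applies to Martin's axiom and to 𝔟 = 𝔡.

By Lemma 4, the hypothesis U + J ⊢ ¬χ ∨ ¬¬χ holds whenever some sentence ZFC-equivalent to χ or to ¬χ is definite in U + J. So the result does not depend on how these statements, or CH, are formalized.

### 6.2 The exponent ω in Exp is optimal

Add to $T_S^+$ the statement that, for some uncountable ordinal α, the functions α → ℝ form a set. Then CH becomes definite.

Indeed, ZFC proves for every such α that CH holds if and only if some function α → ℝ maps the countable ordinals onto ℝ. This condition is Δ₀ in α and the function sets $\mathbb R^\alpha$ and $\alpha^\omega$. Both sides of the equivalence are stable, so Lemma 4 transfers it to $T_S^+$. Now apply Δ₀-LEM.

### 6.3 Global choice

Let GC denote the addition of a function symbol c with the axiom x ≠ ∅ → c(x) ∈ x. All schemas are extended to the new language, and c is allowed in Δ₀ formulas. Let W be the propositional schema

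$$\neg(p\wedge q)\wedge\neg(p\wedge s)\wedge\neg(q\wedge s)\ \to\ \neg p\vee\neg q\vee\neg s.$$

It is valid on all forks, because among three pairwise incompatible propositions one must fail at both leaves. In particular W does not yield ¬p ∨ ¬¬p.

**Theorem 11.**

*(i) Suppose ℂ preserves S and S ⊬ CH. Then $T_S^+$ + GC does not prove CH ∨ ¬CH, even with all logical schemas that are valid on all fans.*

*(ii) $T_{\mathrm{ZFC}}$ + GC + W proves CH ∨ ¬CH.*

Thus CH remains indefinite under global choice, but the threshold of Theorem 2 changes. That threshold is therefore not a formal consequence of indefiniteness.

*Proof.* (i) Take a countable M ⊨ S + ¬CH. By Felgner's construction [3], M has a set-like global well-ordering ≺ for which the ZFC schemas hold. For nonempty x, let c(x) be its ≺-least element, and put c(∅) = ∅.

For each M-generic G ⊆ ℂ, extend c to M[G] as follows. For x ∉ M, let $c_G(x)$ be the value of the ≺-least name whose value belongs to x. This definition is uniform in G, and $(M[G],c_G)$ satisfies the ZFC schemas.

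Take as leaves (M,c) and all the structures $(M[G],c_G)$. A statement holds in all of the latter exactly when the trivial condition forces it. So the family is very good, with definability understood in (M,≺). The proof of Lemma 5 applies unchanged, and (D) covers the axiom for c. Every instance of a schema valid on all fans is forced as well. The leaves disagree about CH, so the root does not force CH ∨ ¬CH.

(ii) Let δ(E) say that E ⊆ ℝ×ℝ is a linear order of ℝ in which each point has countably many predecessors. Countable sets of reals are coded by reals, so δ is Δ₀. ZFC proves CH ↔ ∃E δ(E). Let ψ(z) be the formula

∃u [∀E (E ∈ u ↔ δ(E)) ∧ z ∈ c(u)].

For each z ∈ ℝ×ℝ, the schema W gives

¬¬CH ∨ ¬(CH ∧ ψ(z)) ∨ ¬(CH ∧ ¬ψ(z)).

By AC there is f: ℝ×ℝ → {0,1,2} that selects a true disjunct for each z. If f takes the value 0, then CH holds by stability.

Otherwise put Y = {z : f(z) = 2}. Classically, the properties of f imply that if CH holds, then Y = c({E : δ(E)}). Hence they classically imply CH ↔ δ(Y). As in Lemma 4, DNS gives the double negation of this equivalence. Both sides are stable, so the equivalence holds. Since δ(Y) is decidable, so is CH. ∎

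### 6.4 Arbitrary classical theories

When no schemas are added, the preservation hypothesis can be replaced by an exact criterion. It is the analogue for $T_S$ of Rathjen's Δ₁ theorem [11]. Recall that our Σ₁ sentences may mention ℝ.

**Theorem 12.** *For any S ⊇ ZFC and any sentence χ, the theory $T_S$ proves ¬χ ∨ ¬¬χ if and only if both χ and ¬χ are equivalent in S to Σ₁ sentences. In particular, CH is definite in $T_S$ if and only if ¬CH is equivalent in S to a Σ₁ sentence.*

We use the Barwise completeness and compactness theorems [1, Ch. III] in the following form. Let M be a countable admissible set, and let Θ be a Σ₁-definable theory in the infinitary language of M. A sentence of that language holds in all countable models of Θ if and only if M contains a derivation of it from a subset of Θ belonging to M.

*Proof.* Suppose S proves χ ↔ σ₁ and ¬χ ↔ σ₀, where σ₀ and σ₁ are Σ₁. Then σ₀ ∨ σ₁, σ₀ → ¬χ and σ₁ → ¬¬χ are stable theorems of S. By Lemma 4, $T_S$ proves ¬χ ∨ ¬¬χ.

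Conversely, let Γ be a finite set of axioms of $T_S$ that includes Extensionality and proves ¬χ ∨ ¬¬χ. Introduce a name $\underline b$ for each set b. For a transitive set t containing ω and ℝ, let $\Phi_t$ be the infinitary conjunction of:

- the sentences of Γ;
- the equations identifying the constants ω and ℝ with the names of these sets;
- the sentences $\forall x\,(x\in\underline b\leftrightarrow\bigvee_{d\in b}x=\underline d)$ for b ∈ t.

Let Pr(ψ) be the Σ₁ statement that, for some such t, there is a classical infinitary derivation of $\Phi_t\to\psi$. For each ordinary sentence ψ, the theory S proves Pr(ψ) → ψ. To see this, apply soundness in a rank $V_\beta$ that contains t and reflects Γ and ψ. It therefore suffices to prove

$$S\vdash\Pr(\chi)\vee\Pr(\neg\chi), \tag{6}$$

since then χ ↔ Pr(χ) and ¬χ ↔ Pr(¬χ) hold in S.

Fix a complete consistent extension of S. By reflection and compactness, it has a countable model K with an ordinal λ such that $K\models\lambda=\beth_\lambda$ and $M=V_\lambda^K$ is an elementary substructure of K. Pass to a generic extension K[H] in which M is countable. There M is a countable admissible set.

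In K[H], take as leaves M and one copy of each countable model of $\{\Phi_t:t\in M\}$, where the $\Phi_t$ are computed in M. Identify each name with the element of M that it names. These structures satisfy Γ and (G1).

For standard formulas, satisfaction computed in K[H] agrees with actual satisfaction. So Barwise's theorems, applied in K[H], give

$$\Box\psi(\bar a)\iff M\models\Pr(\psi(\bar a)).$$

Hence (G2) holds. By Lemma 5 the root forces Γ, and therefore ¬χ ∨ ¬¬χ. By (1), either □¬χ or □χ holds. So M satisfies Pr(χ) ∨ Pr(¬χ). The completion of S was arbitrary, so (6) follows.

The last assertion holds because CH is stable and is equivalent in ZFC to the Σ₁ sentence ∃E δ(E) of §6.3. ∎
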